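\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Fi}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of the coalescence formula]
{A short proof of the determinant formula \\ for coalescing particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

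\begin{document}

\begin{abstract}
Particles walk on a line and merge when they meet. \'Sniady and Urb\'an
showed that if every merger also emits a freely moving \emph{ghost}, then
the probability of each final state is a determinant. We give a short proof
of their theorem in its full generality, for weighted acyclic graphs over
any commutative ring. The proof is a single induction in which one particle
takes a step, two particles merge, or all particles have stopped. A step is
linearity of the determinant in one row, and a merger is the subtraction of
one row from the next. No involution or sign count is needed. The same two
elementary lemmas give the formula for continuous processes, and hence the
ghost-free coalescence determinant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The problem}

Start $n$ independent random walks at $x_1\le\dots\le x_n$, and suppose that
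two walks cannot pass each other without meeting. The probability of reaching
$y_1<\dots<y_n$ with no meeting is the determinant of the transition
probabilities $p(x_i\to y_j)$. This is the Karlin--McGregor theorem~\cite{KM};
its version for graphs is the Lindstr\"om--Gessel--Viennot
lemma~\cite{Lin,GV}.

\'Sniady and Urb\'an~\cite{SU} found a determinant that allows the walks to
coalesce. In their model two particles that meet are replaced by an
\emph{heir}, which may merge again, and a \emph{ghost}, which walks on and
ignores everything else. Label each surviving heir by the smallest index it
has absorbed. Give the label $g$ to the ghost emitted when particles $g-1$
and $g$ first belong to the same cluster. Every label $1,\dots,n$ is then
used exactly once.

\subsection{Main results}

\subsubsection{The coalescence formula}

The purpose of this paper is to give a simpler proof of the following result.

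\begin{theorem}[\'Sniady--Urb\'an; informal version of
Theorem~\ref{thm:main}]
Fix the set $\Gh$ of ghost labels and a final position $y_j$ for each label,
with the heirs in increasing order. The probability of this outcome is
$\det\bigl(s_{ij}\,p(x_i\to y_j)\bigr)$, where
\[
s_{ij}=\begin{cases}
1 & \text{if } j\notin\Gh,\\
[\text{ghost $j$ ends to the left of its heir}]-[i<j] & \text{if } j\in\Gh.
\end{cases}
\]
\end{theorem}

Here and below, a statement in square brackets stands for $1$ if it is true
and $0$ otherwise. We also reprove the two other main results of~\cite{SU}:
the formula for continuous processes (Theorem~\ref{thm:continuous}) and the
formula without ghosts (Theorem~\ref{thm:ghost-free}).

\subsubsection{Example: coalescence pattern $2{+}1$}

Let $n=3$ and $\Gh=\{2\}$, and write $p_{ij}=p(x_i\to y_j)$. According as the
ghost ends to the left or to the right of its heir, the matrix is
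\[
\begin{pmatrix}
p_{11}&0&p_{13}\\ p_{21}&p_{22}&p_{23}\\ p_{31}&p_{32}&p_{33}
\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}
p_{11}&-p_{12}&p_{13}\\ p_{21}&0&p_{23}\\ p_{31}&0&p_{33}
\end{pmatrix}.
\]
If $x_2=x_3$, a forbidden merger occurs at once. The last two rows are then
equal and the determinant is zero. If $x_1=x_2$, the required merger occurs
at once. In both matrices the second row minus the first is then
$(0,p_{22},0)$, so the determinant is
\[
p_{22}\,(p_{11}p_{33}-p_{13}p_{31}).
\]
This is the probability for a free ghost times the formula for the two
remaining particles. Our proof moves the particles one step at a time until
this computation applies or nothing is left to move.

\subsection{Relation to the original proof}

The only earlier proof of the formula with ghosts that we know is the one in
\cite[Sections~4--9]{SU}. It keeps the starting points fixed and expands the
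determinant over families of paths. Two algorithms, attribution and
rehearsal, translate between these families and coalescence histories. One
then proves that the algorithms are mutually inverse, that the families which
translate have positive sign, that the others cancel under an involution, and
that rehearsal cannot stall. The last point is a rigidity lemma about
partially completed mergers.

We let the starting points vary, and we remove each ghost from the matrix as
soon as it is born. The two algorithms, the bijection, the sign computation
and the involution then become unnecessary. Of the rigidity lemma
\cite[Lemma~6.5]{SU} we need only the case in which no merger has happened.
That case is Lemma~\ref{lem:stop} below, and we prove it in a few lines. No
result of~\cite{SU} is used, nor is the Lindstr\"om--Gessel--Viennot lemma.

\subsection{Prior work}

\subsubsection{Evolution equations}

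It is standard to identify a determinant or Pfaffian by checking an evolution
equation, boundary conditions and an initial condition.
Warren~\cite[Section~2]{War} does so for interlaced Brownian motions. Closest
to our argument is the method of Tribe and Zaboronski~\cite{TZ} for
coalescing and annihilating systems, in which a Pfaffian reduces to a smaller
one when two arguments coincide; see also \cite{GPTZ,PTZ}. Our induction is a
discrete instance of this scheme. What we add is the observation that the
matrix of~\cite{SU} satisfies the boundary condition for the birth of a ghost.

\subsubsection{Determinants without ghosts}

Warren~\cite[Section~5]{War} deduced from the Karlin--McGregor theorem a
determinant for the joint distribution function of coalescing Brownian
motions. Urb\'an~\cite{Urb} obtained a special case of
Theorem~\ref{thm:ghost-free} for the P\'olya web, and \'Sniady~\cite{Sni}
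gave applications of the general case. These formulas do not record the
positions of ghosts.

\subsection{Organization}

Sections~\ref{sec:setup} and~\ref{sec:formula} give the definitions and the
statement. The whole proof is in Sections~\ref{sec:staircase}
and~\ref{sec:proof}. Section~\ref{sec:continuous} treats continuous processes,
and Section~\ref{sec:ghost-free} removes the ghosts.

\section{Setup}\label{sec:setup}

The model is that of \cite[Section~2]{SU}. The one change of notation is that
the heir labeled there by an interval $[a,b)$ is labeled here by~$a$.

\subsection{Spacetime graphs}

Let $D=(V,E)$ be a directed acyclic graph with edge weights $w(e)$ in a
commutative ring. Fix a linear order $\le$ on $V$, called \emph{time}, such
that every edge leads to a later vertex. Paths are directed and may have
length zero. The weight $w(P)$ of a path is the product of its edge weights,
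and $W(u\to v)$ is the sum of the weights of all paths from $u$ to~$v$. We
take $D$ finite; Remark~\ref{rem:scope} explains why this loses nothing.

\subsection{Planarity}

Let $\cX,\cY\subseteq V$ be sets of \emph{sources} and \emph{targets}, each
with a linear order~$\prec$, read from left to right.

\begin{definition}[Planar pair]\label{def:planar}
The pair $(\cX,\cY)$ is \emph{planar} if the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $x\preceq x'$ in $\cX$ and $y'\preceq y$ in $\cY$, then
any path from $x$ to $y$ and any path from $x'$ to $y'$ have a common vertex.
\item\label{P2} If $P,P',P''$ are paths from sources
$x\preceq x'\preceq x''$ to $\cY$, and $v\in P\cap P''$, then $P'$ meets
$P\cup P''$ at a vertex $\le v$.
\end{enumerate}
\end{definition}

Condition~\ref{P1} goes back to Stembridge~\cite{Ste}, and \ref{P2} was
introduced in~\cite{SU}.

\subsection{Final state}

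\begin{definition}[Final state]\label{def:final}
A \emph{final state} $\Fi$ for $n$ particles consists of a set
$\Gh\subseteq\{2,\dots,n\}$ of \emph{ghosts}, positions
$y_1,\dots,y_n\in\cY$, and signs $\varepsilon_g=\pm1$ for $g\in\Gh$. The
elements of $\He=\{1,\dots,n\}\setminus\Gh$ are the \emph{heirs}, and $h(i)$
denotes the largest heir not exceeding~$i$. We require:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $y_i\preceq y_j$ for all heirs $i<j$;
\item\label{F2} $\varepsilon_g=+1$ if $y_g\prec y_{h(g)}$, and
$\varepsilon_g=-1$ if $y_g\succ y_{h(g)}$.
\end{enumerate}
When $y_g=y_{h(g)}$, both signs are allowed.
\end{definition}

Deleting a ghost $g$, and renumbering the other indices in order, gives a
final state $\Fi^{(g)}$ for $n-1$ particles. Likewise $x^{(g)}$ denotes a
tuple $x$ without its $g$th entry, and $N^{(g)}$ denotes a matrix $N$ without
its $g$th row and column.

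\subsection{Performances}

\begin{definition}[Performance]\label{def:performance}
Let $x=(x_1,\dots,x_n)$ be any tuple of vertices. A \emph{performance} from
$x$ to $\Fi$ consists of the following paths.
\begin{itemize}
\item For each $i$, a \emph{trajectory} $Q_i$ from $x_i$ to $y_{h(i)}$. If
$h(i)\ne h(j)$, then $Q_i$ and $Q_j$ are vertex-disjoint. If $h(i)=h(j)$,
they coincide from their first common vertex onward.
\item For each ghost $g$, an arbitrary path $\Gamma_g$ from $c_g$ to $y_g$,
where $c_g$ is the first common vertex of $Q_{g-1}$ and $Q_g$.
\end{itemize}
Its weight is
\[
\prod_{e\text{ an edge of }Q_1\cup\dots\cup Q_n} w(e)\;\cdot\;
\prod_{g\in\Gh}w(\Gamma_g),
\]
so an edge shared by several trajectories counts once. We write $Z(x,\Fi)$
for the total weight of all performances from $x$ to~$\Fi$.
\end{definition}

The union of the trajectories is the \emph{genealogy forest} of~\cite{SU}.
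Conversely, the forest determines $Q_i$ as the route from $x_i$ to the root
of its tree.

\section{The main result and an overview of its proof}\label{sec:formula}

\subsection{The matrix}

The \emph{staircase} of $\Fi$ is the $n\times n$ integer matrix $S$ with
entries
\begin{equation}\label{eq:staircase}
s_{ij}=\begin{cases}
1 & \text{if } j\in\He,\\
[\varepsilon_j=+1]-[i<j] & \text{if } j\in\Gh.
\end{cases}
\end{equation}
Put
\[
M(x,\Fi)=\bigl(s_{ij}\,W(x_i\to y_j)\bigr)_{1\le i,j\le n}.
\]
In a ghost column, $s_{ig}$ equals $-[\varepsilon_g=-1]$ for $i<g$ and
$[\varepsilon_g=+1]$ for $i\ge g$, so this is the matrix of~\cite{SU}.
Renumbering in order does not affect $[i<j]$. Hence for every ghost $g$ the
staircase of $\Fi^{(g)}$ is $S^{(g)}$, and
\begin{equation}\label{eq:minor}
M(x,\Fi)^{(g)}=M(x^{(g)},\Fi^{(g)}).
\end{equation}

\subsection{The theorem}

\begin{theorem}[Coalescence formula {\cite[Theorem~3.2]{SU}}]\label{thm:main}
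Let $(\cX,\cY)$ be planar. For all $x_1\preceq\dots\preceq x_n$ in $\cX$ and
every final state~$\Fi$,
\begin{equation}\label{eq:main}
Z(x,\Fi)=\det M(x,\Fi).
\end{equation}
\end{theorem}

\begin{remark}[Scope]\label{rem:scope}
Starting points may coincide, final positions may coincide, and paths may
pass through sources and targets. Infinite graphs are covered as well. Treat
the edge weights as indeterminates. The coefficient of a given monomial on
either side of~\eqref{eq:main} depends only on the finite subgraph formed by
its edges and the vertices $x_i,y_j$, and planarity passes to subgraphs. So
\eqref{eq:main} holds coefficient by coefficient, and therefore whenever the
sums converge formally or absolutely.
\end{remark}

\subsection{Overview}

We show that, as functions of the starting points, both sides
of~\eqref{eq:main} obey the same three rules. The first removes one of two
neighbors that stand at the same vertex. The second gives the value when all
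particles have stopped. The third advances the earliest particle by one edge.
For the determinant, the first two rules are the lemmas of the next section,
and the third is linearity in a row.

\section{Two properties of the staircase}\label{sec:staircase}

Fix a final state $\Fi$ with staircase $S$. The graph plays no part in this
section, and $\cY$ may be any linearly ordered set.

\subsection{Neighboring rows}

\begin{lemma}[Merging]\label{lem:merge}
Let $K$ be an $n\times n$ matrix over a commutative ring, let
$N=(s_{ij}K_{ij})$, and let $2\le g\le n$. The difference
\begin{equation}\label{eq:merge}
\det N-[g\in\Gh]\,K_{gg}\det N^{(g)}
\end{equation}
vanishes if rows $g-1$ and $g$ of $K$ are equal, and changes sign if they are
exchanged.
\end{lemma}

\begin{proof}
By~\eqref{eq:staircase},
\[
s_{gj}=s_{g-1,j}+[g\in\Gh]\,[j=g].
\]
By linearity in row $g$, the difference~\eqref{eq:merge} is therefore the
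determinant of $N$ with row $g$ replaced by $(s_{g-1,j}K_{gj})_j$. Row $g-1$
of that matrix is $(s_{g-1,j}K_{g-1,j})_j$, and both claims follow.
\end{proof}

\subsection{Particles at rest}

\begin{lemma}[Stopping]\label{lem:stop}
Let $z_1\prec\dots\prec z_n$ in $\cY$, and let $N=(s_{ij}\,[z_i=y_j])$. Then
\[
\det N=[\Gh=\emptyset\text{ and }z=y].
\]
\end{lemma}

\begin{proof}
If $\Gh=\emptyset$ and $z=y$, then $N$ is the identity matrix. Conversely,
suppose that $\det N\neq0$. No row vanishes, so $y$ is a rearrangement of
$z$; in particular the $y_j$ are distinct.

Let $y_j=z_1$ be the leftmost of them. Since the first row is nonzero,
$s_{1j}\ne0$. If $j$ were a ghost, \ref{F2} would give $\varepsilon_j=+1$ and
so $s_{1j}=0$. Thus $j$ is an heir, and $j=1$ by~\ref{F1}. The first row of
$N$ is therefore $(1,0,\dots,0)$. This settles the case $n=1$.

Let $n\ge2$. If $2$ were a ghost, then $y_2\succ y_1$ would give
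$\varepsilon_2=-1$, so $s_{i2}=0$ for all $i\ge2$ and the second column would
vanish. Thus $2$ is an heir, and the indices $2,\dots,n$ form a final state
of their own. Its matrix $N^{(1)}$ has nonzero determinant, and induction on
$n$ gives $\Gh=\emptyset$ and $z=y$.
\end{proof}

\section{Proof of the coalescence formula}\label{sec:proof}

\subsection{Ordered tuples}

The particles will leave $\cX$, so we restate planarity as a property of
their positions. Call a tuple $x\in V^n$ \emph{ordered} if the following hold,
where $P_i$ denotes an arbitrary path from $x_i$ to~$\cY$.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} If $i<j$ and $P_i\cap P_j=\emptyset$, then $P_i$ ends
strictly to the left of $P_j$.
\item\label{O2} If $i<j<k$ and $v\in P_i\cap P_k$, then $P_j$ meets
$P_i\cup P_k$ at a vertex $\le v$.
\end{enumerate}
The tuple in Theorem~\ref{thm:main} is ordered by \ref{P1} and~\ref{P2}. It
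thus suffices to prove \eqref{eq:main} for all ordered tuples.

We may assume that no edge leaves a target. Indeed, attach to each $y\in\cY$
an edge $y\to y^*$ of weight~$1$, put the new vertices last in time, and use
$y^*$ as a target in place of~$y$. Two paths from old vertices can share
$y^*$ only if they share~$y$. Hence this changes neither side
of~\eqref{eq:main}, and the tuple stays ordered.

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:main} for all $n$, all ordered $x\in V^n$ and all final
states, by induction on
\[
\sum_{i=1}^n\#\{u\in V: u\ge x_i\}.
\]
This number decreases when a particle is deleted or moved along an edge. If
some $x_i$ has no path to $\cY$, both sides of~\eqref{eq:main} are zero. So
assume that each $x_i$ has such a path~$P_i$. There are three cases.

\medskip\noindent\textbf{Case 1 (merge): $x_{g-1}=x_g$ for some $g$.}
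Rows $g-1$ and $g$ of the matrix $K=(W(x_i\to y_j))$ are equal. If $g$ is an
heir, then $\det M=0$ by Lemma~\ref{lem:merge}, and $Z=0$ because $Q_{g-1}$
and $Q_g$ cannot be disjoint. If $g$ is a ghost, Lemma~\ref{lem:merge}
and~\eqref{eq:minor} give
\[
\det M(x,\Fi)=W(x_g\to y_g)\,\det M(x^{(g)},\Fi^{(g)}).
\]
In every performance $Q_g=Q_{g-1}$ and $c_g=x_g$. A performance is thus an
arbitrary path $\Gamma_g$ from $x_g$ to $y_g$, together with an arbitrary
performance from $x^{(g)}$ to $\Fi^{(g)}$. Hence
\[
Z(x,\Fi)=W(x_g\to y_g)\,Z(x^{(g)},\Fi^{(g)}).
\]
A subtuple of an ordered tuple is ordered, so the induction hypothesis
applies.

\medskip\noindent\textbf{Case 2 (stop): neighbors are distinct, and all $x_i$
are targets.}
Every path from $x_i$ has length zero. Hence $W(x_i\to y_j)=[x_i=y_j]$, and
$x_1\prec\dots\prec x_n$ by~\ref{O1}. A performance requires $x_i=y_{h(i)}$
for all~$i$. As the $x_i$ are distinct, this forces $\Gh=\emptyset$ and
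$x=y$, and then there is exactly one performance, of weight~$1$. So
\eqref{eq:main} is Lemma~\ref{lem:stop}.

\medskip\noindent\textbf{Case 3 (step): neighbors are distinct, and some $x_i$
is not a target.}
Let $v$ be the earliest entry of $x$ that is not a target, and let $i$ be the
first index with $x_i=v$. No path from an entry $x_j\neq v$ visits $v$,
because such an entry is either a target or later than~$v$.

Particle $i$ is alone at $v$. For suppose that $x_k=v$ with $k>i$. Since
$x_{i+1}\neq v$, we have $i<i+1<k$. By~\ref{O2}, the path $P_{i+1}$ contains
a vertex $\le v$ of $P_i\cup P_k$. Both $P_i$ and $P_k$ start at $v$, so that
vertex is $v$, which $P_{i+1}$ cannot visit.

Thus $v$ lies on no path from any $x_j$ with $j\ne i$. For an edge $v\to u$,
let $x^u$ be the tuple $x$ with $x_i$ replaced by~$u$. Prepending this edge
to a path from $u$ changes neither its endpoint nor its intersections with
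paths from the other~$x_j$. This has two consequences: $x^u$ is ordered, and
the performances from $x$ in which $Q_i$ begins with $v\to u$ are exactly the
performances from $x^u$ with this edge added. Since $v\notin\cY$, every path
from $v$ to $\cY$ has a first edge. Therefore
\[
Z(x,\Fi)=\sum_{v\to u}w(v\to u)\,Z(x^u,\Fi).
\]
For the same reason $W(v\to y_j)=\sum_{v\to u}w(v\to u)\,W(u\to y_j)$, and
linearity in row $i$ gives
\[
\det M(x,\Fi)=\sum_{v\to u}w(v\to u)\,\det M(x^u,\Fi).
\]
The two sums agree term by term by the induction hypothesis.
\end{proof}

\section{Continuous processes}\label{sec:continuous}

In continuous time there is no first edge, so we pass from one collision to
the next. The two lemmas are unchanged. Case~3 is replaced by the symmetry of
two particles after they meet, as in the argument of Karlin and
McGregor~\cite{KM}.

\subsection{Karlin--McGregor assumptions}

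Let $X=(X^1,\dots,X^n)$ consist of independent copies of a real-valued Markov
process, started at $x_1\le\dots\le x_n$ and run until time~$T$. For $i<j$
let $\tau_{ij}$ be the first time at which $X^i=X^j$, with $\tau_{ij}=\infty$
if they do not meet by time~$T$. We use the assumptions of
\cite[Section~10.1]{SU} in the following form.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The joint process $X$ is strong Markov, and each $\tau_{ij}$
is a stopping time.
\item\label{K2} For $i<j$ we have $X^i_t<X^j_t$ when $t<\tau_{ij}$, and
$X^i_t=X^j_t$ when $t=\tau_{ij}\le T$.
\end{enumerate}
They imply the following \emph{exchange symmetry}. On $\{\tau_{ij}\le T\}$,
given the history up to $\tau_{ij}$, the law of the future of $X$ is
invariant under exchanging coordinates $i$ and~$j$. Indeed, the coordinates
restart independently, and these two restart from the same state.

\subsection{The finite coalescing system}

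We use Arratia's priority construction~\cite{Arr}, keeping the absorbed
particles as ghosts as in~\cite{SU}. Define sets of \emph{active} particles
$I_0\supseteq\dots\supseteq I_{n-1}$, starting with $I_0=\{1,\dots,n\}$. If
no two particles of $I_k$ meet by time $T$, put $I_{k+1}=I_k$. Otherwise let
$t$ be the least $\tau_{ij}$ with $i,j\in I_k$. By~\ref{K2} the active
particles are weakly ordered at time $t$, so $t=\tau_{fg}$ for some $f<g$
that are consecutive in~$I_k$. Take the smallest such $g$ and put
$I_{k+1}=I_k\setminus\{g\}$. From time $t$ on, $X^f$ carries the merged
cluster and $X^g$ is the ghost~$g$.

The particles of $I_{n-1}$ never meet; they are the surviving heirs. The heir
or ghost with label $j$ ends at $X^j_T$. Another priority rule would only
exchange the two continuations at some collisions, which by exchange symmetry
does not affect the law.

\subsection{The continuous-time ghost formula}

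Fix $\Gh$ and $\varepsilon$. Call a Borel set $A\subseteq\RR^n$
\emph{admissible} if every $y\in A$ satisfies \ref{F1} and~\ref{F2}. For a
permutation $\pi$, let $A_\pi=\{(y_{\pi(1)},\dots,y_{\pi(n)}):y\in A\}$.

\begin{theorem}[{\cite[Theorem~10.2]{SU}}]\label{thm:continuous}
For every admissible set $A$,
\begin{equation}\label{eq:continuous}
\PP(I_{n-1}=\He,\ X_T\in A)
=\sum_{\pi}\sgn\pi\,\Bigl(\prod_{i=1}^n s_{i,\pi(i)}\Bigr)\,\PP(X_T\in A_\pi).
\end{equation}
\end{theorem}

The product is nonzero exactly for the permutations called
$\varepsilon$-candidates in~\cite{SU}, and for them it equals
$\prod_g\varepsilon_g$. So \eqref{eq:continuous} is the formula stated there.

\begin{proof}
For $I\subseteq\{1,\dots,n\}$ and $z\in\RR^n$, put
\[
\Phi_I(z)=\sum_{y\in A}\ \Bigl(\prod_{j\notin I}[j\in\Gh]\,[z_j=y_j]\Bigr)
\det\bigl(s_{ij}\,[z_i=y_j]\bigr)_{i,j\in I}.
\]
Only rearrangements $y$ of $z$ contribute. Expand the determinant and use
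\[
\sum_{y\in A}\prod_i[z_i=y_{\pi(i)}]=[z\in A_\pi].
\]
This shows that each $\Phi_I$ is bounded and measurable, and that
$\EE\,\Phi_{I_0}(X_T)$ is the right-hand side of~\eqref{eq:continuous}.

If $I$ omits an element of $\He$, then $\Phi_I=0$. Otherwise
$(s_{ij})_{i,j\in I}$ is the staircase obtained by deleting the ghosts outside
$I$, and the two lemmas apply to it. In either case we obtain the following.
\begin{enumerate}[label=(\alph*)]
\item\label{a} If $f<g$ are consecutive in $I$, then
$\Phi_I-\Phi_{I\setminus\{g\}}$ changes sign when $z_f$ and $z_g$ are
exchanged (Lemma~\ref{lem:merge}).
\item\label{b} If $(z_i)_{i\in I}$ is strictly increasing, then
$\Phi_I(z)=[I=\He]\,[z\in A]$ (Lemma~\ref{lem:stop}).
\end{enumerate}
By \ref{K2} and~\ref{b}, $\EE\,\Phi_{I_{n-1}}(X_T)$ is the left-hand side
of~\eqref{eq:continuous}. It remains to show that $\EE\,\Phi_{I_k}(X_T)$ does
not depend on~$k$.

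Fix $I$ and consecutive elements $f<g$ of $I$, and consider the event
\[
C=\{I_k=I,\ I_{k+1}=I\setminus\{g\}\}\subseteq\{\tau_{fg}\le T\}.
\]
As long as $f$ and $g$ are both active, the next collision occurs no later
than~$\tau_{fg}$. So $C$ is determined by the meeting times that do not
exceed $\tau_{fg}$, and hence by the history up to~$\tau_{fg}$. Exchange
symmetry and~\ref{a} give
\[
\EE\bigl[\mathbf 1_C\,(\Phi_I-\Phi_{I\setminus\{g\}})(X_T)\bigr]=0.
\]
These events partition $\{I_{k+1}\ne I_k\}$. Summing over them yields
$\EE\,\Phi_{I_k}(X_T)=\EE\,\Phi_{I_{k+1}}(X_T)$.
\end{proof}

\section{Integrating out the ghosts}\label{sec:ghost-free}

For completeness we deduce the ghost-free formula. This last step is the same
as in~\cite{SU}. Suppose that $X^i_T$ has density $p_i$ with respect to a
measure $\nu$, which is Lebesgue measure on $\RR$ or counting measure
on~$\mathbb Z$. Let $F_i(y)=\PP(X^i_T\le y)$, and define
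\[
\tilde M_{ij}=\begin{cases}
p_i(y_j) & \text{if } j\in\He,\\
F_i(y_{h(j)})-[i<j] & \text{if } j\in\Gh.
\end{cases}
\]

\begin{theorem}[Coalescence determinant
{\cite[Theorem~11.2]{SU}}]\label{thm:ghost-free}
For every Borel set $B$ of strictly increasing tuples $(y_j)_{j\in\He}$,
\[
\PP\bigl(I_{n-1}=\He,\ (X^j_T)_{j\in\He}\in B\bigr)
=\int_B\det\tilde M\;d\nu^{\otimes|\He|}.
\]
\end{theorem}

\begin{proof}
The right-hand side of~\eqref{eq:continuous} equals
$\int_A\det(s_{ij}\,p_i(y_j))\,d\nu^{\otimes n}$. Split the set of all
$y\in\RR^n$ with $(y_j)_{j\in\He}\in B$ into admissible sets, taking
$\varepsilon_g=+1$ exactly when $y_g\le y_{h(g)}$, and add the resulting
identities. The integrand is a determinant whose ghost column $g$ has entries
\[
\bigl([y_g\le y_{h(g)}]-[i<g]\bigr)\,p_i(y_g).
\]
The variable $y_g$ occurs in no other column, so we may integrate it entry by
entry. The result is $F_i(y_{h(g)})-[i<g]$.
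\end{proof}

\begin{thebibliography}{GPTZ18}

\bibitem[Arr79]{Arr}
R.~Arratia, \emph{Coalescing Brownian motions on the line}, Ph.D. thesis,
University of Wisconsin--Madison, 1979.

\bibitem[GPTZ18]{GPTZ}
B.~Garrod, M.~Poplavskyi, R.~Tribe, and O.~Zaboronski, \emph{Examples of
interacting particle systems on $\mathbb Z$ as Pfaffian point processes:
annihilating and coalescing random walks}, Ann. Henri Poincar\'e \textbf{19}
(2018), 3635--3662.

\bibitem[GV85]{GV}
I.~Gessel and G.~Viennot, \emph{Binomial determinants, paths, and hook length
formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem[KM59]{KM}
S.~Karlin and J.~McGregor, \emph{Coincidence probabilities}, Pacific J. Math.
\textbf{9} (1959), 1141--1164.

\bibitem[Lin73]{Lin}
B.~Lindstr\"om, \emph{On the vector representations of induced matroids},
Bull. London Math. Soc. \textbf{5} (1973), 85--90.

\bibitem[PTZ26]{PTZ}
A.~Povolotsky, R.~Tribe, and O.~Zaboronski, \emph{Coalescing and annihilating
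particles on a torus}, arXiv:2612.29569, 2026.

\bibitem[\'Sni26]{Sni}
P.~\'Sniady, \emph{Coalescing random walks via the coalescence determinant},
arXiv:2602.20043, 2026.

\bibitem[\'SU26]{SU}
P.~\'Sniady and \'A.~Urb\'an, \emph{Exact determinant formulas for coalescing
particle systems}, arXiv:2602.10782, 2026. Also listed under the title
\emph{A ghost particle approach to determinant formulas for coalescing
particle systems}.

\bibitem[Ste90]{Ste}
J.~R. Stembridge, \emph{Nonintersecting paths, Pfaffians, and plane
partitions}, Adv. Math. \textbf{83} (1990), 96--131.

\bibitem[TZ11]{TZ}
R.~Tribe and O.~Zaboronski, \emph{Pfaffian formulae for one dimensional
coalescing and annihilating systems}, Electron. J. Probab. \textbf{16}
(2011), 2080--2103.

\bibitem[Urb25]{Urb}
\'A.~Urb\'an, \emph{The P\'olya Web}, Master's thesis, Budapest University of
Technology and Economics, 2025; arXiv:2601.12172.

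\bibitem[War07]{War}
J.~Warren, \emph{Dyson's Brownian motions, intertwining and interlacing},
Electron. J. Probab. \textbf{12} (2007), 573--590.

\end{thebibliography}

\end{document}
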